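# Select sets to second order: equidistribution, a local limit theorem, and two new phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the $p$-percentile selection rule of Krieger, Pollak and Samuel-Cahn, the number $L_n$ of retained items satisfies $EL_n\sim cn^p$ and $L_n/n^p\to W$ almost surely. We prove their conjecture that $\lceil pL_n\rceil-pL_n$ is asymptotically equidistributed. We find the second term of $EL_n$ for every $p\in(0,1)$, and a further term for rational $p$. We also prove a local limit theorem and find the optimal rate of convergence to the law of $W$. Finally, we determine the joint fluctuations of $L_n$ and the sum of the retained ranks. These have phase transitions at $p=1/3$ and $p=2/3$, in addition to the known one at $p=1/2$.

## 1. Setting and previous results

Let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$, where smaller means better. Let $\mathcal F_n$ be generated by the relative order of $X_1,\dots,X_n$. Fix $0<p<1$ and integers $r(k)$ such that
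$$r(1)=1,\qquad r(k)\le r(k+1)\le r(k)+1,\qquad \delta(k):=r(k)-pk=O(1).\tag{1}$$
The first item is retained. If $L_n$ of the first $n$ items are retained, then $X_{n+1}$ is retained exactly when its rank among $X_1,\dots,X_{n+1}$ is at most $r(L_n)$. Given $\mathcal F_n$, this has probability $r(L_n)/(n+1)$.

The *$p$-percentile rule* is $r(k)=\lceil pk\rceil$. Let $Q_n$ be the sum of the ranks of the retained items among the first $n$, and let $A_n=Q_n/L_n$. For $p\ne1/2$ put $q_p=p^2/(2(2p-1))$.

For the percentile rule, Krieger, Pollak and Samuel-Cahn [7] obtained the following.

- $EL_n/n^p\to c\in(0,\infty)$, and $L_n/n^p\to W$ a.s., with $EW=c$.
- $EA_n$ is asymptotic to $b_pn^{1-p}$, $\frac c8\sqrt n\log n$ or $q_pcn^p$, according as $p<1/2$, $p=1/2$ or $p>1/2$. The constant $b_p$ is not identified.
- $A_n$ converges a.s. under the same normalizations.

In their Section 4 they conjecture that $\lceil pL_n\rceil-pL_n$ tends in law to the uniform distribution on $[0,1]$ when $p$ is irrational. They also predict, without proof, the analogous equidistribution for rational values of $p$.

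Gaither and Ward [3] found a formula for $c$. Helmi and Panholzer [5] obtained exact and limiting distributions for median rules, where $p=1/2$. The strongest general result I know is Janson's [6]: whenever $r(k)=pk+O(1)$, the ratio $L_n/n^p$ converges a.s. and with all moments, and the moments of $W$ are explicit products. For general $p$, these results are all of first order.

For the related Ewens–Pitman chain, whose jump probabilities are exactly affine in the state, Dolera and Favaro [2] proved a Berry–Esseen theorem and Bercu and Favaro [1] proved Gaussian fluctuations. Those results do not cover the rounded rates $\lceil pk\rceil$ or the rank sum.

## 2. New results

For $s>-1$ define $\varphi_s$, $\psi_s$ and $g(s)\in(0,\infty)$ by
$$\varphi_s(k)=\prod_{j=1}^{k-1}\Big(1+\frac s{r(j)}\Big)=g(s)k^{s/p}\big(1+O(1/k)\big),$$
$$\psi_s(n)=\prod_{i=2}^n\Big(1+\frac si\Big)=\frac{\Gamma(n+1+s)}{\Gamma(2+s)\,n!}.$$
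The estimate holds because $\log(1+s/r(j))=s/(pj)+O(j^{-2})$. In this notation Janson's moment formula, rederived in Section 3, is
$$EW^t=\frac1{g(pt)\,\Gamma(2+pt)},\qquad t>-1/p.\tag{2}$$
Throughout, $c=EW$ and $d_n=E\delta(L_n)$. Results hold for every rule satisfying (1) unless the percentile rule is specified.

**Theorem 1 (the conjecture, and the mean).**

(a) For each real $\theta\notin\mathbb Z$, $Ee^{2\pi i\theta L_n}=O(n^{-p})$. Hence $L_n$ is asymptotically uniform modulo every positive integer.

(b) For the percentile rule with irrational $p$, $\lceil pL_n\rceil-pL_n$ tends in law to the uniform distribution on $[0,1]$, and
$$EL_n=cn^p-\frac1{2p}+o(1).$$

(c) For the percentile rule with $p=a/b$ in lowest terms,
$$d_n=\frac{b-1}{2b}-\frac{b^2-1}{12ab}E[W^{-1}]\,n^{-p}+o(n^{-p}),$$
$$EL_n=c\,\frac{\Gamma(n+1+p)}{n!}-\frac{b-1}{2a}+\frac{b^2-1}{24a^2}E[W^{-1}]\,n^{-p}+o(n^{-p}).$$

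**Theorem 2 (optimal rate and local limit theorem).** There are constants $C_1,C_2>0$ such that
$$C_1n^{-p}\le\sup_x\big|P(L_n\le xn^p)-P(W\le x)\big|\le C_2n^{-p}.$$
Moreover, $W$ has a continuous density $f$ on $(0,\infty)$, and uniformly in $n,k\ge1$,
$$n^pP(L_n=k)=f(k/n^p)+O(1/k).$$

Convergence in law is called *mixing* if it holds conditionally on every event of positive probability. Put
$$\sigma_p^2=\frac{p^3(1-p)^3}{(2p-1)^2\,|3p-1|\,|3p-2|}.$$

**Theorem 3 (joint fluctuations).** Define
$$H_n=\begin{cases}Q_n-q_pL_n^2-Zn,&p<2/3,\ p\neq1/2,\\ Q_n-\frac12L_n^2-\frac18W^2n\log n-Zn,&p=1/2,\\ Q_n-q_pL_n^2,&p\ge2/3.\end{cases}$$
For $p<2/3$ there is a random variable $Z$, having a density, for which $H_n/n\to0$ a.s. If $p<1/2$, then $Z$ is the sum of all retained $X_i$. For every $p$,
$$\Big(\frac{L_n-Wn^p}{\sqrt{L_n}},\ \frac{H_n}{s_n}\Big)\longrightarrow(\mathcal N_1,\mathcal N_2)\quad\text{(mixing)}.$$
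The limit is centred Gaussian with unit variances and correlation $\rho_p$, as follows.

| Range | $s_n^2$ | $\rho_p$ |
|---|---|---|
| $p<1/3$ | $Vn$ | $0$ |
| $p=1/3$ or $p=2/3$ | $\frac8{81}L_n^3\log n$ | $0$ |
| $1/3<p<2/3$, $p\ne1/2$ | $\sigma_p^2L_n^3$ | $\frac{p(1-p)}{(1-2p)\sigma_p}$ |
| $p=1/2$ | $\frac34L_n^3$ | $-1/\sqrt3$ |
| $p>2/3$ | $\sigma_p^2L_n^3$ | $0$ |

Here $V\in(0,\infty)$ is the random variable defined in (11).

In particular, the regime $p>1/2$ of [7] splits in two:

- For $1/2<p<2/3$, $(A_n-q_pL_n)/n^{1-p}\to Z/W\neq0$ almost surely.
- For $p>2/3$, $(A_n-q_pL_n)/\sqrt{L_n}$ tends in law to $N(0,\sigma_p^2)$.

For the last theorem put $\bar r(k)=k-r(k)$, $\beta(k)=\bar r(k)(\bar r(k)+1)/2$, and
$$t_k=\frac{\beta(k)}{r(k)+1-p}\prod_{j=1}^{k-1}\frac{r(j)-p}{r(j)+1-p},\qquad S(k)=\sum_{j=1}^{k-1}t_j,\qquad \tau=\frac{(1-p)^2g(-p)}{2p\,g(1-p)}.$$

**Theorem 4 (the mean average rank).** The limit
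$$S_*=\lim_{k\to\infty}\Big(S(k)-\tau\,\frac{k^{2-1/p}}{2-1/p}\Big)$$
exists, where the fraction is replaced by $\log k$ if $p=1/2$. Let $B=S_*/(g(-p)\Gamma(3-p))$. For $p\ne1/2$ and every $\varepsilon>0$,
$$EA_n=q_pcn^p+Bn^{1-p}+O(n^{1-2p}+n^\varepsilon).$$
For $p=1/2$,
$$EA_n=\tfrac c8\sqrt n\log n+\big(B+\tfrac c2+\tfrac14E[W\log W]\big)\sqrt n+o(\sqrt n).$$

For $p<1/2$ this identifies the constant of [7] as $b_p=\sum_kt_k/(g(-p)\Gamma(3-p))$. For $p\ge1/2$ it gives the second term.

To my knowledge Theorems 1–4 are new. I claim no novelty for statements about $L_n$ alone for median rules, where exact formulas are available [5].

## 3. Product martingales

If $r(l)\le m+1$, we can start a Markov chain at $K_m=l$ and let it increase by one at time $n+1$ with probability $r(K_n)/(n+1)$. By (1), this number never exceeds one. Call such a chain *admissible*. The chain $L$ is the case $m=l=1$.

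Since
$$r(k)\big(\varphi_s(k+1)-\varphi_s(k)\big)=s\varphi_s(k),\tag{3}$$
the ratio $\varphi_s(K_n)/\psi_s(n)$ is a positive martingale for each $s>-1$. Therefore
$$EK_n^t=O(n^{pt}),\qquad t>-1/p.\tag{4}$$
Taking $s=\pm p$ shows that $K_n/n^p\to W_K\in(0,\infty)$ a.s. By (4), $(K_n/n^p)^t$ is uniformly integrable for every $t>-1/p$. For $K=L$ the martingales have mean one, which gives (2).

## 4. Point probabilities, and the proof of Theorem 2

The key step expresses point probabilities through distribution functions.

**Lemma 1.** Suppose $r(l+1)\le m+1$. Let $K$ and $K'$ start at time $m$ from $l$ and $l+1$, respectively. For $n\ge m$ and $k\ge1$,
$$r(k)P(K_n=k)=r(l)\big[P(K_n\le k)-P(K'_n\le k)\big].$$

*Proof.* Both sides equal $r(l)\mathbf 1_{k=l}$ at $n=m$. By the forward equation, each of $r(k)P(K_n=k)$, $P(K_n\le k)$ and $P(K_n'\le k)$ satisfies
$$x_{n+1}(k)=x_n(k)-\frac{r(k)}{n+1}\big(x_n(k)-x_n(k-1)\big),\qquad x_n(0)=0.$$
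The identity follows by induction. ∎

Write $\pi_n$ and $\pi'_n$ for the two mass functions. Put $u_n(k)=r(k)\pi_n(k)$, with $r(0)=1$ and $u_n(0)=0$. Taking differences in Lemma 1 gives
$$u_n(k)-u_n(k-1)=r(l)\big(\pi_n(k)-\pi'_n(k)\big),\tag{5}$$
or equivalently
$$\pi_n(k-1)-\pi_n(k)=\frac{r(l)(\pi'_n(k)-\pi_n(k))+(r(k)-r(k-1))\pi_n(k-1)}{r(k)}.\tag{6}$$

**Lemma 2.** For every admissible chain $K$:

(a) $\max_k\pi_n(k)\le\sum_k|\pi_n(k)-\pi_n(k-1)|=O(n^{-p})$.

(b) The distribution function $F_K$ of $W_K$ is continuous, and $\sup_x|P(K_n\le xn^p)-F_K(x)|=O(n^{-p})$.

*Proof.* Since $p<1$, at a large enough fixed time $m'$ every possible state $l'$ satisfies $r(l'+1)\le m'+1$. Both assertions are preserved by finite mixtures. Conditioning on $K_{m'}$, we may therefore assume that $r(l+1)\le m+1$.

(a) By (6), the sum is at most $(r(l)+1)E[1/r(K_n)]+r(l)E[1/r(K_n')]$. Apply (4) with $t=-1$.

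(b) Let $y_k=\sum_{j=1}^k1/r(j)$ and $y_0=0$. Let $G_n$ vanish on $(-\infty,0]$, satisfy $G_n(y_k)=P(K_n\le k)$, and be linear on each interval $[y_{k-1},y_k]$. Its slope on that interval is $u_n(k)$.

Put $\epsilon=1/(n+1)$ and $k^*=l+n-m$, so that $K_n\le k^*$. For $1\le k\le k^*+1$ we have $r(k)\le n+1$, that is, $\epsilon\le y_k-y_{k-1}$. Hence
$$G_n(y_k-\epsilon)=P(K_n\le k)-\epsilon u_n(k)=G_{n+1}(y_k).$$
The equality of the outer terms also holds for $k=0$.

Thus on each of these intervals $G_{n+1}$ is the chord of $G_n(\cdot-\epsilon)$. The latter function has slope $u_n(k-1)$ on an initial segment of length $\epsilon$, and slope $u_n(k)$ afterwards. So it differs from its chord by at most $\epsilon|u_n(k)-u_n(k-1)|$. Both functions equal zero to the left of $0$, and one to the right of $y_{k^*+1}$. By (5), and part (a) for $K$ and $K'$,
$$\sup_y|G_{n+1}(y)-G_n(y-\epsilon)|=O(n^{-1-p}).$$
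Let $h_n=\sum_{i=1}^n1/i$. It follows that $G_n(\cdot+h_n)$ converges uniformly to a continuous nondecreasing function $G$, with error $O(n^{-p})$.

It remains to change coordinates. We have $y_k=p^{-1}\log k+\gamma_r+O(1/k)$ for a constant $\gamma_r$, and $h_n=\log n+\gamma+O(1/n)$. Put $z(x)=p^{-1}\log x+\gamma_r-\gamma$. If $k=\lfloor xn^p\rfloor\ge1$, then
$$z(x)+h_n=y_k+O(1/k)+O(1/n).$$
A displacement of size $O(1/k)$ from $y_k$ meets only intervals of index $O(k)$. On these the slope of $G_n$ is $O(kn^{-p})$, by (a). The further displacement $O(1/n)$ changes $G_n$ by $O(1/n)$, because $u_n\le r(l)$ by Lemma 1. Hence
$$P(K_n\le xn^p)=G(z(x))+O(n^{-p})$$
uniformly for $x\ge n^{-p}$. For $0<x<n^{-p}$, the left side is zero and $G(z(x))\le\pi_n(1)+O(n^{-p})=O(n^{-p})$. Letting $n\to\infty$ identifies $G\circ z$ with $F_K$. ∎

*Proof of Theorem 2.* The upper bound is Lemma 2(b). By (4), $P(L_n\le Cn^p)\ge1/2$ for some $C$. So $L_n$ has an atom of mass at least $n^{-p}/(2C)$. Since $F_L$ is continuous, the lower bound follows.

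Let $L'$ start from $L'_1=2$, and define the continuous function
$$f(x)=\frac{F_L(x)-F_{L'}(x)}{px},\qquad x>0.$$
Lemmas 1 and 2(b) give
$$r(k)P(L_n=k)=pkn^{-p}f(k/n^p)+O(n^{-p}).$$
By Lemma 2(a), replacing $r(k)$ by $pk$ costs $O(n^{-p})$. This proves the local estimate. Summing it over $k/n^p$ in a compact subinterval of $(0,\infty)$ shows that $f$ is the density of $W$. ∎

## 5. Proof of Theorem 1

**(a)** This follows from Lemma 2(a) and the identity
$$(e^{2\pi i\theta}-1)Ee^{2\pi i\theta L_n}=\sum_ke^{2\pi i\theta k}\big(\pi_n(k-1)-\pi_n(k)\big).$$

**(b)** For any constant $d$, the sequence $m_n=EL_n+d/p$ satisfies
$$m_{n+1}=\Big(1+\frac p{n+1}\Big)m_n+\frac{d_n-d}{n+1}.$$
Divide by $\psi_p(n+1)$, sum, and use $m_n/\psi_p(n)\to c\,\Gamma(2+p)$. This gives
$$EL_n=c\,\frac{\Gamma(n+1+p)}{n!}-\frac dp-\psi_p(n)\sum_{j\ge n}\frac{d_j-d}{(j+1)\psi_p(j+1)}.\tag{7}$$
In particular, $EL_n=cn^p+O(1)$ for every rule satisfying (1).

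For the percentile rule, $\delta(L_n)$ is the fractional part of $-pL_n$. If $p$ is irrational, part (a) shows that all its nonconstant Fourier coefficients tend to zero. So it tends in law to the uniform distribution, and $d_n\to1/2$. Now apply (7) with $d=1/2$.

**(c)** Let $K$ be admissible, let $e$ be a $b$-periodic function with average $\bar e$, and let $i\in\{0,1\}$. We claim that
$$n^pE\frac{e(K_n)}{r(K_n+i)}\to\frac{\bar e}p\,E[W_K^{-1}].\tag{8}$$
We know that $n^p/r(K_n+i)\to1/(pW_K)$ in $L^1$. By truncation it therefore suffices to show that
$$E\big[(e(K_n)-\bar e)\min(M,n^p/K_n)\big]\to0\quad\text{for each }M.$$
The function $\min(M,1/x)$ is bounded and Lipschitz. So by Lemma 2(a), this expectation changes by $O(n^{-p})$ when $e(K_n)$ is replaced by $e(K_n+j)$, for $0\le j<b$. The average of these $b$ expectations is zero. This proves (8).

Over one period, $\delta$ takes each of the values $0,1/b,\dots,(b-1)/b$ once. Let $d=(b-1)/(2b)$ and $v=\delta-d$. Then $v$ has average zero and mean square $(b^2-1)/(12b^2)$.

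Choose a $b$-periodic function $\hat v$ of average zero with $\hat v(k+1)-\hat v(k)=v(k)$. Summation by parts and (6) give
$$d_n-d=E\frac{\hat v(L'_n)}{r(L_n')}-E\frac{\hat v(L_n)}{r(L_n)}+E\frac{\hat v(L_n+1)\,\big(p+v(L_n+1)-v(L_n)\big)}{r(L_n+1)}.$$
By (8), the first two terms are $o(n^{-p})$. The periodic numerator in the third term has the same average as $(\hat v(k)-\hat v(k+1))v(k)=-v(k)^2$. So (8) gives the stated expansion of $d_n$.

Insert this expansion in (7) and use $n^p\sum_{j\ge n}j^{-1-2p}\sim n^{-p}/(2p)$. This gives the expansion of $EL_n$. ∎

## 6. The rank sum as an urn

We use one fact from [7, Theorem 2.1]: the best $r(L_n)$ of the first $n$ items are all retained. It implies that a newly retained item is better than every previously rejected one.

Give a rejected item $X_j$ the *label* $w_j$, equal to the number of retained items worse than it. By the preceding remark, this number never changes after time $j$. Put $w_j=0$ if $X_j$ is retained. Then
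$$Q_n=\tfrac12L_n(L_n+1)+I_n,\qquad I_n=\sum_{j\le n}w_j.\tag{9}$$

Let $N_n(i)$ be the number of rejected items among the first $n$ that have label $i$. Given $\mathcal F_n$, the item $X_{n+1}$ is equally likely to fall in each of the $n+1$ gaps determined by its predecessors. It is rejected exactly when it falls immediately above an item of rank at least $r(L_n)$.

If that item was rejected, $X_{n+1}$ receives the same label. The retained items of rank at least $r(L_n)$ produce the labels $0,\dots,\bar r(L_n)$, once each. Hence
$$P(X_{n+1}\text{ is rejected with label }i\mid\mathcal F_n)=\frac{1+N_n(i)}{n+1},\qquad 0\le i\le\bar r(L_n).\tag{10}$$
No other labels occur, because $\bar r$ is nondecreasing.

Once $\bar r(L_n)\ge i$, the count $1+N_n(i)$ evolves as one colour in a classical Pólya urn with $n+1$ balls. So $N_n(i)/n$ has an a.s. positive limit.

**Lemma 3.** Let $e\in\{1,2\}$, $\lambda=(e+1)p$ and $\Lambda=((1-p)W)^{e+1}/(e+1)$. Almost surely, $E[w_{n+1}^e\mid\mathcal F_n]$

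- converges to a finite limit if $\lambda<1$;
- is asymptotic to $\Lambda\log n$ if $\lambda=1$;
- is asymptotic to $\frac{\lambda}{\lambda-1}\Lambda n^{\lambda-1}$ if $\lambda>1$.

*Proof.* Let $J_n=\sum_{j\le n}w_j^e$ and $B_n=\sum_{i=0}^{\bar r(L_n)}i^e$, so that $B_n\sim\Lambda n^\lambda$. By (10),
$$E[w_{n+1}^e\mid\mathcal F_n]=\frac{J_n+B_n}{n+1}.$$
Consequently
$$\frac{J_n}{n+1}=\sum_{j<n}\frac{B_j}{(j+1)(j+2)}+M_n,$$
where $M_1=0$ and $M$ is a martingale with increments $(w_{n+1}^e-E[w_{n+1}^e\mid\mathcal F_n])/(n+2)$. By (4), $EB_n=O(n^\lambda)$.

If $\lambda<1$, then $J_n/(n+1)$ is an $L^1$-bounded submartingale, so it converges.

If $\lambda\ge1$, then $EJ_n=O(n^\lambda\log n)$. Markov's inequality at dyadic times, the Borel–Cantelli lemma and monotonicity give $J_n=O(n^{\lambda+p/2})$ a.s. Since $w_{n+1}\le L_n$,
$$E[(M_{n+1}-M_n)^2\mid\mathcal F_n]\le\frac{L_n^e(J_n+B_n)}{n^3}=O\big(n^{2(\lambda-1)-1-p/2}\big)\quad\text{a.s.}$$
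Therefore $\sum_n(M_{n+1}-M_n)/n^{\lambda-1}$ converges a.s. Thus $M_n=O(1)$ if $\lambda=1$. If $\lambda>1$, Kronecker's lemma gives $M_n=o(n^{\lambda-1})$. The asserted asymptotics follow. ∎

Let $\eta_{n+1}=w_{n+1}-E[w_{n+1}\mid\mathcal F_n]$. Lemma 3 gives $E[w_{n+1}\mid\mathcal F_n]^2=O(1+n^{4p-2}\log^2n)$. Since $4p-2<3p-1$, we obtain, almost surely,
$$E[\eta_{n+1}^2\mid\mathcal F_n]\sim\begin{cases}V,&p<1/3,\\ \frac8{81}W^3\log n,&p=1/3,\\ \frac{p(1-p)^3}{3p-1}W^3n^{3p-1},&p>1/3.\end{cases}\tag{11}$$
The first line defines $V$ as a finite limit. It is positive because the conditional variance is at least $P(w_{n+1}=0\mid\mathcal F_n)P(w_{n+1}=1\mid\mathcal F_n)$, and both factors have positive limits.

## 7. Proof of Theorem 3

In this section, constants in $O(\cdot)$ may be random but are a.s. finite. We use the standard method of applying a central limit theorem to martingale tails; compare [1, 4].

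### Step 1: martingale differences

Put
$$\xi_{n+1}=L_{n+1}-L_n-\frac{r(L_n)}{n+1},\qquad \zeta_{n+1}=(2L_n+1)\xi_{n+1}.$$
Write $E_j$ for expectation given $\mathcal F_{j-1}$. Almost surely,
$$E_j\xi_j^2\sim pWj^{p-1},\qquad E_j\xi_j\zeta_j\sim2pW^2j^{2p-1},\qquad E_j\zeta_j^2\sim4pW^3j^{3p-1}.\tag{12}$$

The processes $L$ and $I$ never jump together, so $E_j\xi_j\eta_j=-(r(L_{j-1})/j)\,E_jw_j$. Also $(E_jw_j)^2=O(E_j\eta_j^2)$, by Lemma 3 and (11). Hence the conditional correlation of $\eta_j$ with $\xi_j$, and therefore with $\zeta_j$, tends to zero a.s.

From (1) and (10),
$$\begin{aligned}L_{n+1}&=\Big(1+\frac p{n+1}\Big)L_n+\xi_{n+1}+O(1/n),\\ L_{n+1}^2&=\Big(1+\frac{2p}{n+1}\Big)L_n^2+\zeta_{n+1}+O(n^{p-1}),\\ I_{n+1}&=\frac{n+2}{n+1}I_n+\frac{(1-p)^2L_n^2}{2(n+1)}+\eta_{n+1}+O(n^{p-1}).\end{aligned}\tag{13}$$
Dividing the first line by $\psi_p(n+1)$ and summing gives
$$L_n-Wn^p=-\psi_p(n)\sum_{j>n}\frac{\xi_j}{\psi_p(j)}+O(1).\tag{14}$$

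### Step 2: representation of $H_n$

Suppose first that $p\ne1/2$. Put
$$\kappa=q_p-\frac12=\frac{(1-p)^2}{2(2p-1)},\qquad D_n=I_n-\kappa L_n^2=Q_n-q_pL_n^2-\frac{L_n}2.$$
The choice of $\kappa$ cancels the quadratic drift in (13):
$$\frac{D_{n+1}}{n+2}-\frac{D_n}{n+1}=\frac{\eta_{n+1}-\kappa\zeta_{n+1}}{n+2}+O(n^{p-2}).$$
For $p\ge2/3$, summing gives
$$H_n=(n+1)\sum_{j=2}^n\frac{\eta_j-\kappa\zeta_j}{j+1}+O(n).\tag{15}$$
For $p<2/3$, the conditional variances of these summands are summable, by (11) and (12). So $Z=\lim D_n/(n+1)$ exists a.s., and with $\kappa_{n,j}=\kappa$,
$$H_n=-(n+1)\sum_{j>n}\frac{\eta_j-\kappa_{n,j}\zeta_j}{j+1}+O(n^p\log n).\tag{16}$$

Now let $p=1/2$. Put $\ell_n=h_{n+1}-\gamma=\log n+O(1/n)$, and
$$U_n=\frac{L_n^2}{n+1},\qquad T_n=\frac{I_n}{n+1}-\frac{\ell_nU_n}8.$$
By (13),
$$U_{n+1}-U_n=\frac{\zeta_{n+1}}{n+2}+O(n^{-3/2}),$$
$$T_{n+1}-T_n=\frac{\eta_{n+1}-\ell_{n+1}\zeta_{n+1}/8}{n+2}+O(n^{-3/2}\log n).$$
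The conditional variances are again summable, so $Z=\lim T_n$ exists a.s. Moreover,
$$\frac{I_n}{n+1}-\frac{\ell_nW^2}8-Z=(T_n-Z)+\frac{\ell_n}8(U_n-W^2).$$
Hence (16) holds with $\kappa_{n,j}=(\ell_j-\ell_n)/8$.

In all cases with $p<2/3$, we have shown that $H_n/n\to0$ a.s. The remainders in (15) and (16) are $o(s_n)$ a.s.

### Step 3: conditional variances

By (12), the total conditional variance of the martingale term in (14) is asymptotic to $Wn^p$. In what follows, cross terms between $\eta$ and $\xi$ or $\zeta$ are negligible, by Step 1 and the Cauchy–Schwarz inequality.

*Case $p\le1/3$.* The $\eta$ terms in (16) contribute asymptotically $Vn$ if $p<1/3$, and $\frac8{81}W^3n\log n$ if $p=1/3$. The $\zeta$ terms contribute $O(n^{3p})$, which is of smaller order. The limiting correlation with (14) is therefore zero.

*Case $p>1/3$, $p\neq1/2$.* Here $E_j(\eta_j-\kappa\zeta_j)^2\sim\nu W^3j^{3p-1}$, where
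$$\nu=\frac{p(1-p)^3}{3p-1}+4p\kappa^2=\frac{p^3(1-p)^3}{(3p-1)(2p-1)^2}.$$
If $p\ne2/3$, the total conditional variance in (15) or (16) is asymptotic to
$$\frac{\nu W^3n^{3p}}{|3p-2|}=\sigma_p^2W^3n^{3p}.$$
If $p=2/3$, then $\nu=8/81$ and the variance is asymptotic to $\nu W^3n^2\log n$.

For $p\ge2/3$, the sums (14) and (15) have disjoint ranges, so their conditional covariance is zero. For $p<2/3$ it is asymptotic to
$$-2p\kappa W^2n^{1+p}\sum_{j>n}j^{p-2}\sim\frac{p(1-p)}{1-2p}W^2n^{2p}.$$

*Case $p=1/2$.* The variance and covariance are asymptotic, respectively, to
$$W^3n^{3/2}\int_1^\infty\Big(\frac18+\frac{\log^2x}{32}\Big)\frac{dx}{x^{3/2}}=\frac34W^3n^{3/2},$$
$$-\frac{W^2n}8\int_1^\infty\frac{\log x}{x^{3/2}}\,dx=-\frac12W^2n.$$
These computations give the entries of the table.

### Step 4: the limit

We use the martingale central limit theorem [4, Corollary 3.1] in the following form. For each $n$, let $(x_{n,j})_j$ be square-integrable martingale differences for one fixed filtration. Suppose that, in probability,
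$$\sum_jE_jx_{n,j}^2\to\Sigma^2<\infty,\qquad \sum_jE_j\big[x_{n,j}^2\mathbf 1_{|x_{n,j}|>\varepsilon}\big]\to0\quad\text{for all }\varepsilon>0.$$
Then $\sum_jx_{n,j}$ converges stably to $\Sigma\mathcal N$, where $\mathcal N$ is an independent standard normal variable. Our infinite rows reduce to finite ones: truncate each so late that the discarded sum and its conditional variance tend to zero in probability.

Divide (14) by $n^{p/2}$. Divide (15) or (16) by the deterministic order of $s_n$. Apply the theorem to any linear combination of the two martingale terms. Step 3 gives the variance condition.

For the second condition, note that $|\xi_j|\le1$ and $|\eta_j|,|\zeta_j|\le3L_{j-1}=O(j^p)$. So the normalized summands have predictable bounds whose supremum over $j$ is

- $O(n^{-p/2})$ in (14);
- $O(n^p/s_n)$ in (16);
- $O(n/s_n)$ in (15).

All three tend to zero a.s. Hence the sum in the second condition is a.s. zero for large $n$.

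The Cramér–Wold device gives joint stable convergence. Stability allows us to divide by the remaining positive random factors, which gives the stated mixing limit.

### Step 5: properties of $Z$

Let $m$ be the first time at which $\bar r(L_m)=1$. Let $\mathcal G$ record all acceptances and all labels, without distinguishing labels $0$ and $1$.

By (10), the transition probabilities of this merged record do not depend on the split between labels $0$ and $1$. Given $\mathcal G$, the split after time $m$ therefore follows a Pólya urn started from $(1+N_m(0),1)$. Thus $\lim N_n(1)/n=Y\Theta$, where $Y>0$ is $\mathcal G$-measurable and $\Theta$ conditionally has a beta density.

Both $L_n$ and $I_n-N_n(1)$ are $\mathcal G$-measurable. Hence so is $Z-Y\Theta$, and $Z$ has a density.

Finally let $p<1/2$, so that $Z=\lim Q_n/(n+1)$. Let $Z_n$ be the sum of the retained values among $X_1,\dots,X_n$. The means of uniform order statistics give $Q_n/(n+1)=E[Z_n\mid\mathcal F_n]$.

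By (4), (9) and the proof of Lemma 3, $EQ_n=O(n)$. So $Z_n$ increases to a limit $Z_\infty$, also in $L^1$. Each $X_i$ is the a.s. limit of its normalized rank, so $Z_\infty$ is $\mathcal F_\infty$-measurable. Therefore $E[Z_n\mid\mathcal F_n]\to Z_\infty$ in $L^1$, and $Z=Z_\infty$. ∎

## 8. Proof of Theorem 4

Write $\varphi=\varphi_{-p}$, $\Phi=\varphi_{1-p}$ and $\chi(k)=\Phi(k)S(k)$. Then $t_k=\beta(k)\varphi(k)/(r(k)\Phi(k+1))$. By (3),
$$r(k)\big(\chi(k+1)-\chi(k)\big)=(1-p)\chi(k)+\beta(k)\varphi(k).$$
Since $I$ and $L$ never jump together, (3) and (10) give
$$E\big[I_{n+1}\varphi(L_{n+1})-I_n\varphi(L_n)\mid\mathcal F_n\big]=\frac{(1-p)I_n\varphi(L_n)+\beta(L_n)\varphi(L_n)}{n+1}.$$
So $E[I_n\varphi(L_n)]$ and $E\chi(L_n)$ satisfy the same recursion. Both vanish at $n=1$, and hence they are equal. Using (9) and $\varphi(k)=g(-p)/k+O(k^{-2})$, we obtain
$$EA_n=\frac{EL_n}2+\frac{E\chi(L_n)}{g(-p)}+O\big(1+E[I_n/L_n^2]\big).\tag{17}$$

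**The error term.** Fix $0<\theta<1$ with $\theta\le2p$. Put
$$\theta_j=\min(2p,\theta r(j)),\qquad \omega(k)=\prod_{j=1}^{k-1}\Big(1-\frac{\theta_j}{r(j)}\Big).$$
We have $\theta\le\theta_j<r(j)$, and $\theta_j=2p$ for large $j$. Therefore $\omega(k)\asymp k^{-2}$, the product $\beta\omega$ is bounded, and $r(k)(\omega(k+1)-\omega(k))\le-\theta\omega(k)$.

The calculation above shows that $x_n=E[I_n\omega(L_n)]$ satisfies
$$x_{n+1}\le\Big(1+\frac{1-\theta}{n+1}\Big)x_n+\frac C{n+1}.$$
Hence $x_n=O(n^{1-\theta})$. The error in (17) is thus $O(n^{1-2p}+n^\varepsilon)$ for every $\varepsilon>0$.

**The main terms.** The asymptotics of $\varphi$ and $\Phi$ give $t_k=\tau k^{1-1/p}+O(k^{-1/p})$. The error is summable, so $S_*$ exists and
$$S(k)=S_*+\tau\,\frac{k^{2-1/p}}{2-1/p}+O(k^{1-1/p}),$$
again with $\log k$ in place of the fraction when $p=1/2$. Multiplying by $\Phi(k)$ gives
$$\chi(k)=S_*\Phi(k)+\begin{cases}g(-p)\,\kappa k+O(1),&p\ne1/2,\\ \frac14g(-p)\,k\log k+O(\log(k+1)),&p=1/2.\end{cases}$$
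Now $E\Phi(L_n)=\psi_{1-p}(n)=n^{1-p}/\Gamma(3-p)+O(1)$, and $EL_n=cn^p+O(1)$ by (7). Substituting in (17) proves the theorem for $p\neq1/2$.

For $p=1/2$, the uniform integrability supplied by (4) gives
$$E[L_n\log L_n]=\tfrac c2\sqrt n\log n+\sqrt n\,E[W\log W]+o(\sqrt n).$$
Substituting this in (17) completes the proof. ∎
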